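\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\od}{c_{\mathrm o}}
\newcommand{\ev}{c_{\mathrm e}}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Global Conjugacy Classes of Alternating Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20C15, 20C30, 20E45, 05E05}
\keywords{Alternating groups, invariant vectors, global conjugacy classes, cyclic characters, plethysm}

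\begin{abstract}
A conjugacy class of a finite group is global if every irreducible representation has a non-zero vector fixed by the centralizer of an element of the class.
We classify the global classes of $A_n$ for large $n$, outside a thin strip of cycle types.
The classification covers all classes with at most $(\frac1{12}-\varepsilon)n$ cycles of length three.
It shows that the proportion of classes of $A_n$ that are global tends to $1-e^{-\pi/\sqrt6}$.
\end{abstract}

\maketitle

\section{Introduction}

We begin with two problems on invariant vectors (Section~\ref{sec:problems}) and what is known about them (Section~\ref{sec:earlier}).
Our results are stated in Section~\ref{sec:results}, and the method is outlined in Section~\ref{sec:method}.

\subsection{Invariant Vectors}\label{sec:problems}
Let $G$ be a finite group, and let $Z_G(g)$ be the centralizer of $g\in G$.
All representations are complex.

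\begin{problem}\label{prob:element}
For which $g\in G$ does every irreducible representation of $G$ have a non-zero vector fixed by $g$?
\end{problem}

\begin{problem}\label{prob:global}
For which $g\in G$ does every irreducible representation of $G$ have a non-zero vector fixed by all of $Z_G(g)$?
\end{problem}

The second property says that the conjugation action of $G$ on the class of $g$ contains every irreducible representation.
Such a class is called \emph{global}, after Heide and Zalesski~\cite{HZ}.

\subsection{Symmetric and Alternating Groups}\label{sec:earlier}
Amrutha, Prasad and Velmurugan~\cite[Theorem~C]{APV} solved Problem~\ref{prob:element} for $A_n$.
For $n>8$, the only elements that fail are the $n$-cycles.
The other eigenvalues were then treated by Velmurugan~\cite{Vel} for a family of cycle types and by Staroletov~\cite{Sta} in general.
For spin representations see~\cite{PVS}.

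Much less is known about Problem~\ref{prob:global} for $A_n$, which is Problem~F of~\cite{APV}.
Global classes exist for $n>4$ by~\cite{HZ}.
The largest known family is in~\cite[Section~5]{APV}: with four exceptions, it consists of the cycle types with at least two parts, all odd, and none repeated more than twice.
These form a vanishing proportion of all classes.
For $S_n$ with $n\neq4,8$, Sundaram~\cite{Sun} proved that the global classes are those with at least two cycles, of distinct odd lengths.

Two recent papers treat neighbouring questions.
Breuer, H\'ethelyi, K\"ulshammer and Sz\H{o}ke~\cite[Section~3]{BHKS} determined when the even part of a Young subgroup fixes a non-zero vector in every irreducible representation.
Their obstructions are a square and a hook, and both shapes reappear below.
Adin, Roichman and Tsilevich~\cite{ART} showed that many characters induced from centralizers in $S_n$ are asymptotically proportional to the regular character.
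That does not decide whether any given irreducible character occurs.

\subsection{Main Results}\label{sec:results}
\begin{notation*}
Let $w\in A_n$ have cycle type $\mu$.
Write $m_k$ for the number of $k$-cycles of $w$, and $r$ for the number of distinct cycle lengths, so that $r\leq\sqrt{2n}$.
Write $\od$ and $\ev$ for the numbers of cycles of odd and of even length.
Fixed points count as cycles.
\end{notation*}
Consider the following conditions.
\begin{enumerate}[(G1)]
\item Either $r\geq2$, or $\mu=(k,k)$ with $k$ odd.
\item $m_1\leq\lceil\sqrt n\,\rceil$.
\item $2\od+4\ev\leq n+2r$.
\end{enumerate}

\begin{maintheorem}\label{thm:A}
Let $n\geq5$, and suppose that the class of $w$ is global in $A_n$.
Then \textup{(G1)--(G3)} hold.
Moreover, for every $\varepsilon>0$ and $n\geq n_0(\varepsilon)$,
\[ 4\od+2\ev<(1+\varepsilon)n. \]
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Let $\varepsilon>0$ and $n\geq n_0(\varepsilon)$.
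If $w\in A_n$ satisfies \textup{(G1)--(G3)} and
\[ 4\od+2\ev\leq(1-\varepsilon)n, \]
then the class of $w$ is global in $A_n$.
\end{maintheorem}

For these $w$, the invariant vector of~\cite[Theorem~C]{APV} can therefore be chosen invariant under the whole centralizer, a group whose order can be $(n!)^{1/4-o(1)}$ or more.

\begin{maincorollary}\label{cor:C}
Let $\varepsilon>0$, $n\geq n_0(\varepsilon)$ and $w\in A_n$.
\begin{enumerate}[1.]
\item If $m_3\leq(\frac1{12}-\varepsilon)n$, then the class of $w$ is global if and only if \textup{(G1)--(G3)} hold.
\item If $w$ has at most $(\frac14-\varepsilon)n$ cycles, then its class is global if and only if \textup{(G1)} and \textup{(G2)} hold.
The constant $\frac14$ cannot be increased.
\end{enumerate}
\end{maincorollary}

\begin{maincorollary}\label{cor:D}
The proportion of conjugacy classes of $A_n$ that are global tends to $1-e^{-\pi/\sqrt6}\approx0.72$ as $n\to\infty$.
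\end{maincorollary}

These results fall short of a complete solution of Problem~\ref{prob:global} for $A_n$ in two ways.
We do not compute $n_0(\varepsilon)$.
We also leave undecided the classes that satisfy (G1)--(G3) and have $4\od+2\ev=n+o(n)$.
In such a class, at least $\frac14-o(1)$ of the points lie in $3$-cycles.

\subsection{The Method}\label{sec:method}
The problem concerns the Schur constituents of a product of plethysms, with one factor for each cycle length.
Section~\ref{sec:obstructions} proves Theorem~\ref{thm:A}.
Section~\ref{sec:single} exhibits large families of constituents of a single factor.
Section~\ref{sec:packing} shows that a Young diagram or its transpose can be almost filled by a constituent of the product.
In Section~\ref{sec:proof}, the cells left over are absorbed by cycles held in reserve.

Assembling constituents from small pieces by a semigroup property is a well-known device.
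See B\"urgisser, Ikenmeyer and Panova~\cite{BIP} for plethysms, and Luo and Sellke~\cite{LS} for approximate and exact results on Kronecker products.

\section{Preliminaries}

\subsection{Reduction to Symmetric Functions}
We follow the notation of Macdonald~\cite{Mac}.
The partition $\alpha+\beta$ collects the columns of $\alpha$ and $\beta$, and $\alpha\cup\beta$ collects their rows.
The hook $(a,1^l)$ has \emph{leg} $l$.
We write $f\geq g$ if $f-g$ is Schur positive, and $\lambda\in f$ if $s_\lambda$ occurs in $f$.
Put $h[g]=\sum_{m\geq0}h_m[g]$.

Let $f_k$ be the Frobenius characteristic of $\Ind_{C_k}^{S_k}1$, where $C_k$ is generated by a $k$-cycle.

\begin{theorem}[Swanson~\cite{Swa}]\label{thm:swanson}
Let $\lambda\vdash k\geq2$.
Then $\lambda\in f_k$, except when $\lambda=(k-1,1)$, when $\lambda=(2,1^{k-2})$ with $k$ odd, and when $\lambda=(1^k)$ with $k$ even.
\end{theorem}

In particular $f_k$ contains every hook of even leg.
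For odd $k\geq5$, the group $C_k$ has $1$, $(k-1)/2$ and $k-1$ orbits on points, unordered pairs and ordered pairs of distinct points.
So $s_{(k-2,2)}$ and $s_{(k-2,1,1)}$ have multiplicities $(k-3)/2$ and $(k-1)/2$ in $f_k$.
Since $\omega f_k=f_k$ for these $k$, we get
\begin{align}
f_k&\geq\bigl(e_k+s_{(3,1^{k-3})}\bigr)+\bigl(h_k+s_{(k-2,2)}+s_{(k-2,1,1)}\bigr),\label{eq:split1}\\
f_k&\geq e_k+\bigl(h_k+s_{(k-2,2)}+2s_{(k-2,1,1)}\bigr).\label{eq:split2}
\end{align}

The centralizer of $w$ in $S_n$ is $\prod_kC_k\wr S_{m_k}$.
Its trivial character induces to the character of $S_n$ with characteristic
\[ F_\mu=\prod_{k\geq1}h_{m_k}[f_k]. \]
The trivial character of $Z_{A_n}(w)$ induces to $F_\mu$ if $\mu$ has distinct odd parts, and to $F_\mu+\omega F_\mu$ otherwise.
So the irreducible representation $V_\lambda$ of $S_n$ has a non-zero vector fixed by $Z_{A_n}(w)$ if and only if
\begin{equation}\label{eq:star}
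\lambda\in F_\mu\quad\text{or}\quad\lambda'\in F_\mu.
\end{equation}

\begin{lemma}\label{lem:reduction}
If the class of $w$ is global, then \eqref{eq:star} holds for all $\lambda\vdash n$.
The converse holds if the parts of $\mu$ are not distinct and odd.
For $\lambda=(n-1,1)$, condition \eqref{eq:star} is equivalent to \textup{(G1)}.
\end{lemma}
\begin{proof}
The first assertion is clear.
Under the hypothesis of the second, the $A_n$-class of $w$ is its $S_n$-class.
Its permutation character is then the restriction of $F_\mu$, and $V_\lambda$ and $V_{\lambda'}$ have the same restriction.

For the third, $V_{(n-1,1)}$ has a fixed vector exactly when $Z_{A_n}(w)$ is intransitive.
This is so if $r\geq2$.
If $\mu=(k^m)$, then even elements of the centralizer permute the cycles transitively unless $m=2$ and $k$ is odd.
\end{proof}

For the remaining cycle types we quote the following result.

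\begin{theorem}[{\cite[Lemma~5.1]{APV}}]\label{thm:distinct}
If $\mu\neq(3,1),(5,3)$ has at least two parts, all distinct and odd, then both classes of cycle type $\mu$ are global in $A_n$.
\end{theorem}

\subsection{Semigroup Properties}
We use the following standard rules, often without comment.
Here $g$ and $g'$ are homogeneous and Schur positive.
\begin{enumerate}[(R1)]
\item The triples $(\lambda;\alpha,\beta)$ with $\lambda\in s_\alpha s_\beta$ are closed under $+$ and under $\cup$.
In particular, if each column of $\lambda$ is cut into a column of $\alpha$ and a column of $\beta$, either of which may be empty, then $\lambda\in s_\alpha s_\beta$.
The same holds for rows.
\item If $\lambda\in s_\alpha s_\beta$, then $\alpha,\beta\subset\lambda$ and $\lambda'_{i+j-1}\leq\alpha'_i+\beta'_j$.
\item The constituents of $h[g]$ are closed under $+$.
If $g$ has even degree, they are also closed under $\cup$.
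\item We have $h[g+g']=h[g]h[g']$, $h_m[gg']\geq h_m[g]h_m[g']$ and $h_a[g]h_b[g]\geq h_{a+b}[g]$.
\item The constituents of $h[h_2]$ are the partitions with even rows, and those of $h[e_2]$ are the partitions with even columns.
\end{enumerate}
For (R1) and (R2) see~\cite{Ful}, and for (R4) and (R5) see~\cite[Section~I.8]{Mac}.
Rule (R3) holds because highest weight vectors in a symmetric algebra have non-zero product, and because $\omega h_m[g]=h_m[\omega g]$ in even degree.
In odd degree we have $\omega h_m[g]=e_m[\omega g]$ instead.
By (R1), rule (R3) may be applied to one factor of a product.
By (R4), a constituent of $\prod_jh_{m_j}[g_j]$ contains a constituent of any such product with smaller $m_j$.
We call this \emph{trimming}.

\subsection{Two Sets of Variables}
Define $f(x|y)$ linearly by
\[ s_\lambda(x|y)=\sum_{\alpha,\beta}c^\lambda_{\alpha\beta'}s_\alpha(x)s_\beta(y). \]
This is the character of the Schur functor on a superspace with even variables $x$ and odd variables $y$; see~\cite{BR}.
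Let $W_0$ and $W_1$ be the modules whose characters are the parts of $g(x|y)$ of even and of odd degree in $y$.
Then
\begin{equation}\label{eq:super}
h[g](x|y)\text{ is the character of }\Sym(W_0)\otimes{\textstyle\bigwedge}(W_1).
\end{equation}
We write $(\alpha|\beta)\in G$ if $s_\alpha(x)s_\beta(y)$ occurs in $G$.
As in (R3), the pairs occurring in $\Sym(W_0)$ are closed under addition.

The function $f_k(x|y)$ is the character of the rotation invariants in the $k$th graded tensor power.
Inspecting the words with at most one letter other than $y_1$ gives
\begin{equation}\label{eq:top}
f_k(x|y)=\epsilon_ky_1^k+y_1^{k-1}\Bigl(\sum_ix_i+\sum_{j\geq2}y_j\Bigr)+\text{lower terms in }y_1,
\end{equation}
where $\epsilon_k$ is $1$ for odd $k$ and $0$ for even $k$.

\begin{definition}
A \emph{frame} of $\lambda$ is a pair of partitions $(\alpha^0,\beta^0)$ with the following properties for some $q\geq0$.
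The partition $\alpha^0$ consists of some of the columns of $\lambda$ beyond the $q$th, the partition $\beta^0$ has at most $q$ rows, and $\beta^0_j+\ell(\alpha^0)\leq\lambda'_j$ for $j\leq q$.
\end{definition}

\begin{lemma}\label{lem:frame}
Let $(\alpha^0,\beta^0)$ be a frame of $\lambda$, and let $G$ be Schur positive.
Suppose that $(\alpha|\beta)\in G(x|y)$, with $\alpha\subset\alpha^0$ and $\beta\subset\beta^0$.
Then some $\kappa\in G$ satisfies $\beta'\subset\kappa\subset\lambda$ and $\ell(\kappa)\leq\ell(\alpha^0)+\beta^0_1$.
\end{lemma}
\begin{proof}
Some $\kappa\in G$ occurs in $s_\alpha s_{\beta'}$.
By (R2), $\kappa'_j\leq\alpha'_1+\beta_j$, which is at most $\lambda'_j$ for $j\leq q$.
Also $\kappa'_{q+i}\leq\alpha'_i\leq\lambda'_{q+i}$ for $i\geq1$.
\end{proof}

\subsection{Hooks and Rectangles}
For a non-empty cycle type $\nu$, put
\[ \Lambda(\nu)=|\nu|-\od(\nu)-2\ev(\nu)+r(\nu)-1. \]
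Condition (G3) says that $\Lambda(\mu)\geq\lfloor(n-1)/2\rfloor$.

\begin{lemma}\label{lem:hooks}
\begin{enumerate}[1.]
\item A product of two hooks of legs $l$ and $l'$ contains the hooks of legs $l+l'$ and $l+l'+1$.
\item For even $l<k$ and $b\geq1$, the plethysm $h_b[s_{(k-l,1^l)}]$ contains the hook of leg $bl$.
\item If $r(\nu)\geq2$, then $F_\nu$ contains the hooks of all legs $l\leq\Lambda(\nu)$.
If $r(\nu)=1$, then $\Lambda(\nu)$ is even and $F_\nu$ contains the hooks of all even legs $l\leq\Lambda(\nu)$.
Both statements remain true if each $f_k$ is replaced by the sum of its hook constituents.
\end{enumerate}
\end{lemma}
\begin{proof}
Take one variable $x$ and one variable $y$.
Then $s_{(a,1^l)}(x|y)=x^{a-1}y^l(x+y)$, and all other non-constant Schur functions vanish.
With \eqref{eq:super}, this gives the first two parts.

Let $l_0$ be the largest even integer less than $k$.
An even $l\leq ml_0$ is a sum of $m$ even numbers in $[0,l_0]$, at most one of which differs from $0$ and $l_0$.
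So $h_m[f_k]$ contains the hook of leg $l$.
The numbers $m_kl_0$ add up to $|\nu|-\od-2\ev$, and the first part completes the proof.
\end{proof}

\begin{lemma}\label{lem:rectangles}
\begin{enumerate}[1.]
\item For $k\geq2$ and $d\geq1$, the series $h[h_k]$ contains a rectangle of height $d$.
\item Let $\sigma$ have odd size $k\geq3$, and let $\eta>0$.
For large $d$, the series $h[s_\sigma]$ contains a rectangle with $O(\sqrt d)$ columns and height in $[(1-\eta)d,d]$.
\item For even $k\geq4$ there is a $D\geq1$ such that, for all $a\geq2$, both $(a^D)$ and $(a,a,1^{a(k-2)})$ occur in $h[f_k]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first rectangle is the weight of the discriminant of a form of degree $k$ in $d$ variables.

For the second, the top exterior power of $S_{\sigma'}(\C^s)$ is a power of the determinant.
So $h[s_\sigma]$ contains the rectangle with $s$ columns of height $k\dim S_{\sigma'}(\C^s)/s$.
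This height is asymptotic to a constant times $s^{k-1}$.

For the third, we have $\omega f_k\geq s_{(k-1,1)}$.
The module $S_{(k-1,1)}(\C^3)$ has dimension $k^2-1>\dim SL_3$, so it has a non-constant invariant.
Thus $h[f_k]$ contains a rectangle of width $3$.
It also contains $(2^{k/2})$, and (R3) gives $(a^D)$.

Finally, let $Y$ have basis $y_1,\dots,y_a$.
Let $\theta_{ij}$ be the image of $y_1^{k-2}\otimes y_iy_j$ under the projection $\Sym^{k-2}Y\otimes\Sym^2Y\to S_{(k-1,1)}Y$.
On binary forms this projection is the Jacobian, so $\theta_{11}=0$ and $\theta_{12},\theta_{22}\neq0$.
By equivariance under $GL_{a-1}$, all $\theta_{ij}$ other than $\theta_{11}$ are non-zero.
For $i\leq j$ they have distinct weights.
Hence $\det(\theta_{ij})$ is non-zero in the symmetric algebra.
It is a highest weight vector of weight $(a(k-2)+2,2^{a-1})$, the conjugate of $(a,a,1^{a(k-2)})$.
\end{proof}

\section{Obstructions}\label{sec:obstructions}

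\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:reduction}, condition (G1) holds and \eqref{eq:star} holds for every $\lambda$.
Every constituent of $F_\mu$ has first row at least $m_1$.
Taking $\lambda$ inside a square of side $\lceil\sqrt n\,\rceil$ gives (G2).

For the other assertions we apply \eqref{eq:super} to each factor of $F_\mu$.
A monomial of $F_\mu(x|y)$ arises by choosing a weight vector of $f_k(x|y)$ for each $k$-cycle.
A basis vector of odd degree in $y$ can be chosen at most once.

Take one variable $x$ and one variable $y$.
By \eqref{eq:top}, an odd cycle contributes at least $1$ to the degree in $x$ and an even cycle at least $2$.
The exception is that one cycle of each length may contribute one less.
So every monomial has degree at least $\od+2\ev-r$ in $x$.
The hook with first row $\lfloor n/2\rfloor+1$ and its conjugate both have a monomial of degree at most $\lfloor n/2\rfloor$ in $x$.
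This gives (G3).

Suppose now that $4\od+2\ev\geq(1+\varepsilon)n$.
Since $\od+2\ev\leq n$, we have $\od\geq\varepsilon n/3$.
Put $K=\lceil20/\varepsilon\rceil$ and $d=K^2$, and choose
\[ \lambda=(a^d,1^H)\vdash n\quad\text{with}\quad H=\od-\varepsilon n/4+O(1). \]
Implied constants depend only on $\varepsilon$.
At most $n/K$ cycles are longer than $K$.
With $d+1$ variables in all, only $O(1)$ of the other cycles can receive a vector of odd degree in $y$.

Suppose that $\lambda'\in F_\mu$.
With one variable $x$ and $d$ variables $y$, the term $x^Hs_{(a^d)}(y)$ occurs in $F_\mu(x|y)$.
An odd cycle whose vector has even degree in $y$ contributes to the degree in $x$.
So $H\geq\od-n/K-O(1)$, which is false for large $n$.

Suppose that $\lambda\in F_\mu$.
With $d$ variables $x$ and one variable $y$, the term $s_{(a^d)}(x)y^H$ occurs in $F_\mu(x|y)$.
Let $k$ be odd, and suppose that exactly $u$ of the $k$-cycles have degree $1$ in $x$.
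By \eqref{eq:top} they contribute a factor $h_u(x)$, so $u\leq a$.
Among the remaining cycles of length at most $K$, all but $O(1)$ have degree at least $3$ in $x$ if odd, and at least $2$ if even.
Since $a\leq n/K^2$, we get
\[ n-H\geq3\od+2\ev-3n/K-2Ka-O(1)\geq3\od+2\ev-\varepsilon n/4-O(1). \]
Thus $H\leq\od-3\varepsilon n/4+O(1)$, which is again false.
So \eqref{eq:star} fails for $\lambda$, a contradiction.
\end{proof}

\section{Cycles of a Single Length}\label{sec:single}

\subsection{Shapes with Long Rows}

\begin{lemma}\label{lem:row}
Let $l_0$ be even with $2\leq l_0\leq k-2$, and let $g$ be the sum of the $s_{(k-l,1^l)}$ over even $l\leq l_0$.
Let $\rho\vdash km$, with $\rho\neq(km-1,1)$.
If
\[ m\geq\sum_{i:\,\rho'_i\geq2}\bigl(\lfloor\rho'_i/l_0\rfloor+2\bigr), \]
then $\rho\in h_m[g]$.
\end{lemma}
\begin{proof}
By (R3) it suffices to distribute the columns of height at least $2$ among constituents of $h[g]$ of total size at most $km$, whose other columns have height $1$.
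We can then add copies of $(k)$.

For a column of height $l+1\geq3$, write $l=bl_0+l_1+\iota$, with $l_1$ even, $0\leq l_1<l_0$ and $\iota\in\{0,1\}$.
Consider $h_b[s_{(k-l_0,1^{l_0})}]\,s_{(k-l_1,1^{l_1})}$, omitting the second factor if $l_1=0$.
By Lemma~\ref{lem:hooks} it contains the hook of leg $l-\iota\geq2$, whose first row has length at least $2$.
Multiplying by $h_k$ gives the hook of leg $l$, and also the shape with columns $l+1,2,1,\dots,1$.
Both occur in $h[g]$ and have size at most $k(b+2)$.

If there is exactly one column of height $2$, then there is a taller column, and we use the second shape for the two together.
Otherwise we put the columns of height $2$ into copies of $(2k-2,2)$ and $(3k-3,3)$.
These occur in $h[h_k]$, as the Hessian of a binary form and the Jacobian of the form with its Hessian.
\end{proof}

The constant in the next lemma does not depend on $k$.

\begin{lemma}\label{lem:uniform}
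Let $k\geq4$, and let $\rho\vdash km$ have $j$ cells below the first row, with $j\neq1$ and $j\leq km/40$.
Then $\rho\in h_m[f_k]$.
\end{lemma}
\begin{proof}
The columns of height at least $2$ contain $J\leq2j\leq km/20$ cells.
For $k\leq11$, apply Lemma~\ref{lem:row} with $l_0=2$, noting that $3J/2\leq m$.

Let $k\geq12$.
If $J<k/4$, then $\rho$ is a constituent of $f_k$ plus copies of $(k)$, by Theorem~\ref{thm:swanson}.
Otherwise $m\geq5$.
Use Lemma~\ref{lem:row}, with $l_0\geq k/2$, for the columns of height $H>k/4$.
Each needs at most $10H/k$ cycles.
If the only other column of height at least $2$ is a single column of height $2$, include it too.
If not, divide these other columns into bundles with between $k/4$ and $3k/4$ cells, or form a single bundle if there are fewer than $k/4$ cells.
Each bundle, padded with columns of height $1$, occurs in $f_k$ by Theorem~\ref{thm:swanson}.
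We have used at most $10J/k+2\leq m$ cycles.
\end{proof}

\begin{lemma}\label{lem:heightt}
Let $k\geq4$ and $t\geq1$, with $(k,t)\neq(4,2)$.
There is a constant $C$ with the following property.
Let $\rho\vdash km$, with $\rho\neq(km-1,1)$, have $J$ cells in columns of height greater than $t$, and at least $C(1+J)$ columns of height $t$.
Then
\[ \rho\in h[h_k+s_{(k-2,2)}+s_{(k-2,1,1)}]. \]
\end{lemma}
\begin{proof}
First suppose instead that $\rho$ has at least $b=C_1(1+J)$ columns of height $1$, for a large integer $C_1=C_1(k,t)$.
Split off rectangles from Lemma~\ref{lem:rectangles}(1) until a bounded number of columns of each height $2,\dots,t$ remains, never reducing that number below two.
Lemma~\ref{lem:row} with $l_0=2$ applies to the rest.
So $\rho\in h[h_k+s_{(k-2,1,1)}]$.
This settles $t=1$.

For $t\geq2$ we claim that some $\sigma\in h[s_{(k-2,2)}]$ has at most $t$ rows and a column of height $t-1$.
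For $t\leq3$ take $\sigma=(k-2,2)$.
For $t\geq4$ put $W_i=S_{(k-2,2)}(\C^i)$.
By the branching rule,
\[ \dim W_{t-1}-\dim W_{t-2}\geq\dim\Sym^{k-2}(\C^{t-2})>t-2. \]
So the tensors in $W_{t-1}^*$ that are supported on some hyperplane lie in a proper subvariety.
Take a highest weight vector in $\Sym(W_{t-1})$ that vanishes on all of them.
It does not lie in $\Sym(W_{t-2})$, so its weight $\sigma$ has exactly $t-1$ rows.

Now cut the columns of $b\sigma$ out of distinct columns of $\rho$ of height $t$, leaving two such columns intact.
The remaining shape has the same $J$ and at least $b$ columns of height $1$.
The first paragraph, (R1) and (R4) complete the proof.
\end{proof}

\subsection{Even Length}
Let $k\geq4$ be even.
Call a partition of $N$ \emph{exceptional} if it is $(N-1,1)$, or if $k=4$ and it is $(N/2+1,N/2-1)$.

\begin{lemma}\label{lem:bounded}
Fix $v$.
Every non-exceptional partition with at most $v$ rows, whose size is a sufficiently large multiple of $k$, occurs in $h[f_k]$.
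\end{lemma}
\begin{proof}
Take an infinite sequence of counterexamples.
Let $t$ be the largest height for which the number of columns is unbounded.
By Lemma~\ref{lem:heightt} we have $(k,t)=(4,2)$.
So we may assume that $\rho=(a,b)\cup\nu$, where $\nu$ is fixed and $a\geq b\to\infty$.
Recall that $f_4=h_4+s_{(2,2)}+s_{(2,1,1)}$.
By (R3) we may lower $a$ and $b$ by $2$ simultaneously.
\begin{enumerate}[1.]
\item Let $\nu=(1)$.
Then $\rho$ is obtained by adding copies of $(4)$ and $(2,2)$ to $(2,1,1)$ or to $(5,2,1)\in h_4s_{(2,2)}$.
\item Let $\nu\neq(1)$, and let one of $a,b$ be even.
We may take that row to be a multiple of $4$.
The rest of $\rho$ occurs in $h[h_4+s_{(2,1,1)}]$ by Lemma~\ref{lem:row}, and hence so does $\rho$.
\item Let $a,b$ be odd and $\nu$ empty.
Then $a-b\equiv2\pmod4$ and $a-b\geq6$.
So $\rho$ is obtained by adding copies of $(4)$ and $(2,2)$ to $(9,3)\in h_3[h_4]$.
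\item Let $a,b$ be odd and $\nu$ non-empty, so that $|\nu|$ is even.
If $a=b$ and $\nu$ has one row, we may take $a\equiv3\pmod4$.
Then $\rho$ comes from $(3,3,2)\in s_{(2,2)}s_{(2,1,1)}$ by adding multiples of $4$ to the rows, so $\rho\in s_{(2,2)}s_{(2,1,1)}h[h_4]$.
Otherwise take $b\equiv1\pmod4$.
Delete two cells from $\nu$, from different rows if possible, to get a partition $\nu^*$.
Then $\sigma=(a-1,b-1)\cup\nu^*$ occurs in $h[h_4+s_{(2,1,1)}]$ as in the second case, and $s_{\rho/\sigma}\geq s_{(2,2)}$.
\end{enumerate}
In each case $\rho\in h[f_4]$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:even}
Let $k\geq4$ be even, and let $\rho\vdash N=km$ have $u$ rows of length $1$.
\begin{enumerate}[1.]
\item If $\rho\in h[f_k]$, then $u\leq(1-2/k)N$.
\item For $\delta>0$ there is a constant $C$ such that $\rho\in h[f_k]$ whenever $\rho$ is non-exceptional, $\rho_1\geq C$ and $u\leq(1-2/k-\delta)N$.
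\end{enumerate}
\end{theorem}
\begin{proof}
For the first part, the term $y_1^{\rho'_1}s_{(\rho'_2,\rho'_3,\dots)}(y_2,y_3,\dots)$ occurs in $h_m[\omega f_k](y)$.
Suppose that $j$ of the cycles have degree $k-1$ in $y_1$.
By \eqref{eq:top}, $\rho'_1\leq(k-2)m+j$.
These cycles contribute a factor $h_j(y_2,y_3,\dots)$, so $\rho'_2\geq j$.
Hence $u\leq(k-2)m$.

For the second part put $\theta=k/2-1$, so that $u\leq\theta(N-u)-\delta N$.
Fix a large $T=T(k,\delta)$.
Call a row \emph{long} if its length exceeds $T$, \emph{short} if its length lies in $[2,T]$, and a \emph{unit} if its length is $1$.
By Lemmas~\ref{lem:rectangles} and~\ref{lem:row}, $h[f_k]$ contains
\[ (a,a,1^{2\theta a})\quad(a\text{ short}),\qquad (a,1^l)\quad(a\text{ long},\ 2\leq l\leq\theta a-k^2,\ k\mid a+l). \]
Remove such sets of rows from $\rho$ for as long as possible.
Always keep the first row and at least three units, and take $l$ as large as this allows.
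By (R3) it suffices to treat the remainder.
Let it have $u'$ units.

Suppose that $u'>2\theta T+k+5$.
Then the remainder consists of the first row, units, and at most one short row of each length.
Moreover, every hook removed had $l\geq\theta a-2k^2$.
Hence
\[ u'\leq\theta\rho_1+\theta T^2+2k^2N/T-\delta N\leq\theta\rho_1-\delta N/2. \]
So $(\rho_1+u')/k-u'/(k-2)$ tends to infinity with $N$, and Lemma~\ref{lem:row} with $l_0=k-2$ applies.

Otherwise $u'$ is bounded.
Keeping the three longest rows, remove rectangles $(a^D)$ with $a$ short, and sets of $k$ long rows whose lengths are congruent modulo $k$.
The latter occur in $h[f_k]$ by Lemma~\ref{lem:bounded}, as $T$ is large.
What remains has a bounded number of rows, one of which is $\rho_1$.
It equals $\rho$ or has at least three rows, so it is not exceptional.
Lemma~\ref{lem:bounded} applies.
\end{proof}

\begin{lemma}\label{lem:strip}
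Let $k=4$ and $1\leq j\leq\rho_1-2$, and let $|\rho|-j$ be a large multiple of $4$.
Unless $j=2$ and $\rho=(a,a)$, removing a suitable horizontal strip of size $j$ from $\rho$ leaves a non-exceptional partition.
\end{lemma}
\begin{proof}
For a rectangle this is immediate.
Otherwise there are at least two possible results, and each differs from another by moving one cell.
The two exceptional shapes are not related in this way.
\end{proof}

\subsection{Odd Length}
Fix an odd $k\geq5$.
Closure under $\cup$ is no longer available, so tall shapes need a different argument.
Let $U=S_{(3,1^{k-3})}(\C^s)$ and $H(s)=k\dim U/s$.
The integer $H(s)$ is asymptotic to a positive constant times $s^{k-1}$.

We use the saturation theorem of Knutson and Tao~\cite{KT}: if $N\lambda\in s_{N\alpha}s_{N\beta}$ for some $N\geq1$, then $\lambda\in s_\alpha s_\beta$.
Our use of it is modelled on the work of Chiriv\`\i, Kumar and Maffei~\cite{CKM}.

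\begin{lemma}\label{lem:group}
There is a $\gamma>0$ such that the following holds for large $s$.
If $\rho$ has $s$ columns and $sH(s)$ cells, and $\rho'_1-\rho'_s\leq\gamma H(s)$, then $\rho\in h[2s_{(k-2,1,1)}]$.
\end{lemma}
\begin{proof}
Write $E_\nu$ for the irreducible $GL_s$-module of highest weight $\nu$.
We must find $E_{\rho'}$ in $\bigwedge U\otimes\bigwedge U$.

Give a weight $v$ the \emph{level} $\sum_iiv_i$.
The weight spaces of $U$ of level at most $\theta=\lfloor ks/2\rfloor$ span a Borel-stable subspace $U'$.
The top exterior power of $U'$ is a highest weight line, of weight $\nu$ say.
Exterior powers of $U$ of complementary degrees are dual up to $\det^{H(s)}$.
It therefore suffices to find $E_\kappa$ in $E_\nu\otimes E_\nu^*$, where $\kappa_i=\rho'_i-H(s)$.

Decompose $U$ into strings for the $i$th simple root.
The subspace $U'$ meets each string in an upper segment, which contributes at least $0$ to $\nu_i-\nu_{i+1}$.
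The contribution is positive if the string contains a weight $v$ of level $\theta$ with $(v_i,v_{i+1})=(1,0)$.
So $\nu_i-\nu_{i+1}$ is at least the number of $k$-subsets of $\{1,\dots,s\}$ with sum $\theta$ that contain $i$ but not $i+1$.
The mean $(\theta-i)/(k-1)$ of the other elements lies in $[s/3,2s/3]$.
Choosing $k-2$ of them within $s/(10k)$ of this mean determines the last one, and only $O(s^{k-3})$ choices produce a coincidence.
Hence, for small $\gamma>0$,
\begin{equation}\label{eq:gaps}
s(\nu_i-\nu_{i+1})\geq\gamma H(s)\geq\kappa_1-\kappa_s\quad\text{for all }i.
\end{equation}

Let $\Delta=(s-1,\dots,1,0)$ and $\pi_i=((s-i)^i,(-i)^{s-i})$.
Up to the order of its entries, $\pi_i$ is the difference between $\Delta$ and a cyclic shift of $\Delta$.
So $E_{\pi_i}\subset E_\Delta\otimes E_\Delta^*$ by (R1).
Since $s\kappa=\sum_i(\kappa_i-\kappa_{i+1})\pi_i$, we get $E_{s\kappa}\subset E_{N\Delta}\otimes E_{N\Delta}^*$ with $N=\kappa_1-\kappa_s$.
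By \eqref{eq:gaps} the weight $s\nu-N\Delta$ is dominant.
So (R1) gives $E_{s\kappa}\subset E_{s\nu}\otimes E_{s\nu}^*$, and saturation completes the proof.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $P$ be large.
Suppose that $\rho$ has size divisible by $k$, at most $P$ rows, and at least $P^{2/3}$ columns of height at least $P/3$.
Then $\rho\in h[h_k+2s_{(k-2,1,1)}]$.
\end{lemma}
\begin{proof}
The conjugates of the constituents of $h_j[h_k]$ are the highest weights of $\bigwedge^j\bigwedge^k\C^b$, for varying $b$.
We need two kinds of constituents.
\begin{enumerate}[(a)]
\item For every $j$ there is one of size $kj$, with $O(j^{1/k})$ columns, all of height $O(j^{1-1/k})$.
Indeed, take any highest weight for the least $b$ with $\binom bk\geq j$.
\item For every $H\geq1$ there is one with a column of height $H$, and $O(H^{1/(k-1)})$ \emph{auxiliary} columns of height $O(H^{1-1/(k-1)})$.
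Indeed, let $v_1,v_2,\dots$ be the standard basis.
Take the exterior product of the vectors $v_1\wedge v_I$, where $I$ runs over the first $H$ subsets of $\{2,3,\dots\}$ of size $k-1$ in colexicographic order.
This family is shifted, so the product is a highest weight vector, as in~\cite{KR}.
\end{enumerate}

Fix a small $\eta>0$ and then a large $u_0$.
Divide the heights above $u_0$ into ranges $(u,(1+\eta)u]$.
For each range choose $s$ with $(1+\eta)H(s)\leq u\leq(1+2\eta)H(s)$.
Form as many disjoint groups of $s$ columns of $\rho$ with heights in that range as possible.
The heights in a group lie between $(1+\eta)H(s)$ and $(1+4\eta)H(s)$.
Put all but a bounded number of the columns of height at most $u_0$ into rectangles from Lemma~\ref{lem:rectangles}(1).

There remain $O(P^{1/(k-1)})$ columns.
Place each in a shape of kind (b).
This calls for $O(P^{1/2})$ auxiliary columns, of height $o(P)$.
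Cut them out of distinct grouped columns of height at least $P/4$, using at most half of any group.
The hypothesis provides enough such columns, and their heights stay at least $H(s)$.

A group now has $sH(s)+kj+i$ cells, where $0\leq i<k$ and $0\leq kj\leq4\eta sH(s)$.
From distinct untouched columns of the group, cut the columns of a shape of kind (a) of size $kj$, and also $i$ single cells.
This needs $O(\eta^{1/k}s)+k\leq s/2$ columns, and lowers each by $O(\eta^{1-1/k}H(s))$.
For small $\eta$, Lemma~\ref{lem:group} applies to what is left of the group.

All the shapes used so far have size divisible by $k$.
So the total number of single cells is divisible by $k$, and they form a row occurring in $h[h_k]$.
By (R3), we have cut each column of $\rho$ into a column of one constituent of $h[h_k]$ and a column of one constituent of $h[2s_{(k-2,1,1)}]$.
Now apply (R1) and (R4).
\end{proof}

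\begin{theorem}\label{thm:odd}
Fix an odd $k\geq5$ and $\delta>0$, and let $n$ and $T$ be large.
Let $R$ be a partition with at least $\delta n$ cells, whose column heights lie in $[T,n^{0.55}]$.
Let $\tau$ be any partition with $|\tau|\leq\delta n/(4k)$ such that $k$ divides $|R|+|\tau|$.
Then
\[ R+\tau\in h[h_k+s_{(k-2,2)}+2s_{(k-2,1,1)}]. \]
\end{theorem}
\begin{proof}
Call a power of two $t$ \emph{dense} if $R$ has at least $t^{3/4}$ columns of height in $(t/2,t]$.
The columns of $R$ in ranges that are not dense contain $O(n^{0.55\cdot7/4})=o(n)$ cells.
Let $t\geq T$ be the largest dense value.
Write $R+\tau=Q+\rho$, where $Q$ consists of $\lceil t^{3/4}\rceil$ columns of $R$ of height in $(t/2,t]$.
Then $|Q|=o(n)$.

Let $\alpha^0$ consist of the other columns of $R$ of height at most $t$.
For each column of $\rho$ taller than $t$, put $\beta_j=2\lfloor(\rho'_j-t)/2\rfloor$.
Then $(\alpha^0,\beta)$ is a frame of $\rho$, and $|\beta|=2M\leq|\tau|+o(n)$.

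Apply Lemma~\ref{lem:rectangles}(2) in each range $(u/2,u]$, with rectangles of height between $u/3$ and $u/2$.
It shows that $\alpha^0$ contains a constituent of $h[s_{(k-3,1)}]$ with at least $\delta n/4$ cells.
As $(k-2)M<\delta n/4$, trimming gives $\alpha\subset\alpha^0$ with $\alpha\in h_M[s_{(k-3,1)}]$.
Also $\beta\in h_M[h_2]$, and
\[ s_{(k-2,2)}(x|y)\geq s_{(k-3,1)}(x)h_2(y). \]
By (R4), \eqref{eq:super} and Lemma~\ref{lem:frame}, some $\kappa\in h_M[s_{(k-2,2)}]$ satisfies $\beta'\subset\kappa\subset\rho$.

Let $\sigma$ be the partition formed by the columns of $\rho/\kappa$.
Their heights are at most $t+1$.
We have $R+\tau\in s_\kappa s_{Q+\sigma}$ by (R1), and Lemma~\ref{lem:dense} applies to $Q+\sigma$ with $P=t+1$.
\end{proof}

\section{Approximate Packing}\label{sec:packing}

\subsection{Choosing Between a Shape and Its Conjugate}
Let $(\alpha^0,\beta^0)$ be a pair of partitions.
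Call the columns of $\alpha^0$ \emph{$x$-lines}, and the columns of $\beta^0$ \emph{$y$-lines}.
Let $X_d$ and $Y_d$ be the numbers of cells in $x$-lines and in $y$-lines of length $d$.
Write $X_{\leq s}$, $X_{>s}$ and $X$ for the evident sums, and likewise for $Y$.
Put $N=X+Y$.

Given real numbers $\od,\ev\geq0$, put $D=N-3\od-2\ev$ and $u=\min(X_1,\od)$.
Consider the conditions
\begin{gather}
3\od\leq3X_{\leq s}+X_{>s}+Y_{>s}\quad\text{for all }s\geq0,\label{eq:C1}\\
Y\leq3D+2u\quad\text{and}\quad Y+2Y_1\leq3D+6u.\label{eq:C2}
\end{gather}
They hold \emph{with margin} $z$ if each right side exceeds its left side by at least $z$.

\begin{lemma}\label{lem:orientation}
Suppose that
\[ 4\od+2\ev\leq N,\qquad 10\od+8\ev\leq3N,\qquad 2\od+4\ev+\min(X_1,Y_1)\leq\tfrac32N. \]
Then \eqref{eq:C1} and \eqref{eq:C2} both hold for $(\alpha^0,\beta^0)$, or both hold for $(\beta^0,\alpha^0)$.
\end{lemma}
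\begin{proof}
The first two hypotheses say that $D\geq\od$ and $N\leq4D+2\od$.
In particular $N\leq6D$.
The lemma follows from three claims.

\emph{If \eqref{eq:C2} fails for one order, then \eqref{eq:C1} holds for the other.}
Failure for $(\alpha^0,\beta^0)$ gives $Y+2Y_1>3D\geq3\od$.
This implies \eqref{eq:C1} for $(\beta^0,\alpha^0)$ when $s\geq1$.
The case $s=0$ is $3\od\leq N$.

\emph{Condition \eqref{eq:C1} cannot fail for both orders.}
Suppose that it fails at $s$ for the first and at $s'\geq s$ for the second.
Put $z=X_{>s}+Y_{>s}$.
Then $z<3\od$, $X_{\leq s}<\od-z/3$ and $Y_{\leq s}<\od$.
So $N<2\od+2z/3<4\od$, a contradiction.

\emph{Condition \eqref{eq:C2} cannot fail for both orders.}
Suppose that it does.
Then $X+2X_1>3D$, and hence $X>D$.
If $Y>3D+2u$, we get $N>6D$ when $u=X_1$, and $N>4D+2\od$ when $u=\od$.
So the first inequality of \eqref{eq:C2} holds, and by symmetry it holds for both orders.
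The second therefore fails for both.

We may assume that $X_1\geq Y_1$.
If $Y_1\leq\od$, then $Y_1\leq u$ and $Y>3D+4u$, which was just excluded.
So $X_1\geq Y_1>\od$.
The two failures now give $Y+2Y_1>3(D+2\od)$ and $X>D+2\od$.
Their sum reads $2\od+4\ev+Y_1>\frac32N$, a contradiction.
\end{proof}

\subsection{Mixed Blocks}

\begin{lemma}\label{lem:mixed}
Fix $\eta>0$.
For all $1\leq d\leq a$, the series $h[h_1(x)h_2(y)]$ contains a pair of non-empty rectangles $(\alpha|\beta)$ of size $O(a\sqrt d)$, with heights in $[(1-\eta)d,d]$ and $[(1-\eta)a,a]$ respectively.
\end{lemma}
\begin{proof}
For each $d\leq a$ there is a pair with heights exactly $d$ and $a$, if we ignore the size.
To see this, let $\zeta$ be a primitive $a$th root of unity, and consider
\[ \sum_{i=1}^d\sum_{j=1}^a\zeta^{ij}\,x_i\otimes y_j^2\in\C^d\otimes\Sym^2\C^a. \]
Its slices in each tensor direction are orthogonal and of equal norm.
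So the moment map for $SL_d\times SL_a$ vanishes at it.
By Kempf and Ness~\cite{KN} its orbit is closed, and hence there is a non-constant homogeneous invariant.
This covers any finite set of pairs $(d,a)$.

Next, $(\alpha|\beta)\in h[h_1(x)h_2(y)]$ if and only if $(\alpha|\beta')\in h[h_1(x)e_2(y)]$.
So from $(\alpha|\beta)$ we obtain $(b\alpha\,|\,\beta\cup\dots\cup\beta)$, with $b$ copies of $\beta$.
For bounded $d$ and large $a$, apply this with $b=\lfloor a/d\rfloor$ to a pair with heights $d,d$.

For large $d$, take the largest $a_0$ with $d_0=\binom{a_0+1}2\leq d$.
By the Cauchy formula, $h_{d_0}[h_1(x)h_2(y)]\geq e_{d_0}(x)\,e_{d_0}[h_2](y)$.
The top exterior power of $\Sym^2\C^{a_0}$ gives the pair $\bigl((1^{d_0})\,|\,((a_0+1)^{a_0})\bigr)$.
Now take $b=\lfloor a/a_0\rfloor$.
\end{proof}

\begin{lemma}\label{lem:tail}
Suppose that $(\alpha|\beta)\in h_M[g(x)h_i(y)]$, where $i\geq0$.
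Let $v\geq2$ be even, and let $b\geq1$.
Then $(\alpha|\beta+\pi)\in h_M[g(x)h_{i+v}(y)]$ for some $\pi$ with at most $vM/b+v$ columns, all of height at most $b$.
\end{lemma}
\begin{proof}
By (R3), $(v^j)\in h_j[h_v]$ for all $j$.
Adding such rectangles gives $\pi\in h_M[h_v]$ of the required form.
Let $W$ and $W'$ have characters $g(x)$ and $h_1(y)$.
Highest weight vectors for $(\alpha|\beta)$ and for $\pi$ both lie in the $S_M$-invariants of $\Sym(W\oplus W')^{\otimes M}$, which form an integral domain.
Their product lies in $\Sym^M(W\otimes\Sym^{i+v}W')$.
\end{proof}

\subsection{Filling a Frame}
For odd $k\geq5$ put $g_k=e_k+s_{(3,1^{k-3})}$, and put $g_3=e_3$.

\begin{theorem}\label{thm:packing}
Fix $L$ and $\eta>0$.
There are constants $T$ and $C$ such that the following holds for large $n$.
Let $\lambda$ have a frame $(\alpha^0,\beta^0)$ with $N\leq n$ cells, whose lines have length at most $n^{0.55}$.
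Let $m_2,\dots,m_L$ be non-negative integers with $\sum_jjm_j\leq N-\eta n$.
Suppose that \eqref{eq:C1} and \eqref{eq:C2} hold with margin $\eta n$, where $\od$ and $\ev$ are the sums of the $m_j$ over odd and over even $j$.
\begin{enumerate}[1.]
\item The partition $\lambda$ contains some $\kappa\in\prod_jh_{m_j}[f_j]$.
\item Given an odd $k$ with $3\leq k\leq L$, we can write $\lambda=Z+\lambda^1$, where $Z\in h_z[h_k]$ consists of $x$-lines, and $\lambda^1$ contains some
\[ \kappa\in h_m[g_k]\prod_{j\neq k}h_{m_j}[f_j],\qquad m_k-C\leq z+m\leq m_k. \]
If all $x$-lines are longer than $T$, then $g_k$ may be replaced by $e_k$.
\end{enumerate}
In both parts, $\ell(\kappa)\leq\ell(\alpha^0)+\beta^0_1$.
\end{theorem}
\begin{proof}
We first allot cells to cycles, allowing fractional numbers of both.
We then realize almost all of the allotment by highest weight vectors.

\emph{Step 1: rounding.}
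Choose $\eta'>0$ small in terms of $\eta$ and $L$, and then a large odd $T$.
Shorten the lines longer than $T$ to even lengths greater than $T$, each by a fraction at most $\eta'$.
Do this monotonically, and so that only $O(\log n)$ lengths remain.
Each inequality in \eqref{eq:C1} and \eqref{eq:C2} loses $O(\eta'n)$ of its margin.
Replace each $m_j$ by $m_j+\eta n/(100L^2)$.
Both conditions still hold, and $\sum_jjm_j\leq N$, so $D\geq0$.
Because of this increase, we can afford to lose $O(\eta'n)+o(n)$ cycles of each length.

\emph{Step 2: allotting cells.}
Give each odd cycle a \emph{head} of three cells, and each even cycle a head of two cells.
Its other cells form its \emph{tail}, which has even size.
We write $x_d$ for a cell in an $x$-line of length $d$, and $y_a$ for a cell in a $y$-line of length $a$.
The permitted heads are
\[ x_d^3,\qquad x_dy_a^2\ \ (a\geq d),\qquad x_d^2,\qquad y_a^2\ \ (a\geq2). \]

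By the max-flow min-cut theorem, the largest possible number of heads $x_dy_a^2$ is
\[ v^*=\min_{s\geq0}\bigl(X_{\leq s}+\tfrac12Y_{>s}\bigr). \]
We form $v=\min(\od,v^*)$ of them.
We begin with $\min(u,Y/2)$ heads that use cells $x_1$ and the cells of the shortest $y$-lines.
The same formula, applied to the remaining cells, shows that this start can be completed.
The other odd cycles get heads $x_d^3$.
In all this uses $3\od-2v$ cells of $x$-lines.
That number is at most $X$, trivially if $v=\od$ and by \eqref{eq:C1} if $v=v^*$.

For the even heads we allow all unused cells $x_d$, and two thirds of the unused cells $y_a$ for each $a\geq2$.
At most $\max(Y-2u,0)$ cells of $y$-lines are unused, and at most $\max(Y_1-2u,0)$ of these are cells $y_1$.
So the number of unused cells that are not allowed is at most
\[ \tfrac13\max(0,\ Y-2u,\ Y+2Y_1-6u)\leq D, \]
by \eqref{eq:C2}.
There are $N-3\od=D+2\ev$ unused cells, so all the even heads can be formed.

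If $2$-cycles have received cells $y_a$ with $a$ odd, then $3\leq a\leq T$.
Cut enough of these lines into lines of lengths $a-1$ and $1$, and let the $2$-cycles use the former.
The third of the cells that was held back makes this possible.
Finally, give each cycle a tail of the form $x_d^i$ or $y_b^i$, which is possible since $\sum_jjm_j\leq N$.

By regrouping cells among the cycles of each length $j$, we may assume that only the following types occur.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{length }j&\text{type}&G\\\hline
\text{odd}&x_d^j&h_j(x)\text{ if }d\leq T,\text{ else }e_j(x)\\
\text{odd},\ \geq5&x_d^3y_b^{j-3}&h_3(x)h_{j-3}(y)\text{ if }d\leq T,\text{ else }e_3(x)h_{j-3}(y)\\
\text{odd}&x_dy_a^2y_b^{j-3}&h_1(x)h_{j-1}(y)\\
\text{even}&x_d^j&h_j(x)\\
\text{even},\ \geq4&x_d^2y_b^{j-2}&h_2(x)h_{j-2}(y)\\
\text{even},\ \geq4&y_a^j,\ y_a^2y_1^{j-2}&(\omega f_j)(y)\\
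2&y_a^2&e_2(y)
\end{array}
\]
Here $a\geq d$ in the third row, $a\geq2$ in the sixth, and $a$ is even in the last.
Indeed, a type $x_dy_a^2x_{d'}^{j-3}$ is a convex combination of $x_dy_a^{j-1}$, $x_d^j$ and $x_{d'}^j$.
Every other type missing from the table is a convex combination of listed types of the form $x_d^j$ or $y_a^j$.

\emph{Step 3: realizing the types.}
Each function $G$ in the table has even degree in $y$ and satisfies $G\leq f_j(x|y)$.
Suppose that $M_0$ cycles have a given type, and hand over to them whole lines according to their allotment.
We claim that $h_M[G]$ contains a pair $(\alpha|\beta)$ whose columns fit into distinct lines among these, for some
\[ M\geq(1-\eta')M_0-n^{0.9}. \]

Ignore for the moment the factors $y_b^{j-3}$ and $y_b^{j-2}$.
For what is left of each type we have a block of size $O(n^{0.825})$, whose column heights fall short of the line lengths by a fraction at most $\eta'$.
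For the first two rows it comes from Lemma~\ref{lem:rectangles}(1) and~(2), and for the third from Lemma~\ref{lem:mixed}.
For the fourth and fifth it is $(j^d)$ or $(2^d)$, by (R3).
For the sixth it is the conjugate of a shape in Lemma~\ref{lem:rectangles}(3), and for the last it is $(1^a)$.
Add up copies of the block, and then restore the ignored factor by Lemma~\ref{lem:tail}.
This proves the claim.

There are $O(\log^3n)$ types, so we lose $O(\eta'n)+o(n)$ cycles.
For each $j$, add the pairs obtained from its types.
Then multiply over $j$, using (R1).
The two pieces of a line cut in Step~2 serve different cycle lengths, so (R1) allows us to join their columns again.
We obtain
\[ (\alpha|\beta)\in\prod_jh_{M_j}[f_j](x|y),\qquad\alpha\subset\alpha^0,\quad\beta\subset\beta^0, \]
with each $M_j$ at least the original $m_j$.
Lemma~\ref{lem:frame} and trimming prove the first part.

For the second part, keep aside the blocks of type $x_d^k$ with $d\leq T$.
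They have bounded size, occur in $h[h_k]$, and consist of whole columns of $\lambda$.
Every other type of length $k$ has $G\leq g_k(x|y)$, and even $G\leq e_k(x|y)$ if $d>T$.
Let $Z$ be the sum of a maximal set of the blocks kept aside that uses at most $m_k$ cycles.
Delete the columns of $Z$ from $\lambda$ and from the frame.
Apply Lemma~\ref{lem:frame} to the other types, and trim.
If $Z$ contains all the blocks kept aside, we reach $z+m=m_k$.
Otherwise $z$ is already within a constant of $m_k$.
\end{proof}

\section{Existence of Invariant Vectors}\label{sec:proof}

We now prove Theorem~\ref{thm:B}.
By Lemma~\ref{lem:reduction} and Theorem~\ref{thm:distinct}, it suffices to prove \eqref{eq:star} for every $\lambda$.
Suppose that it fails for a sequence of pairs $(\mu,\lambda)$ with $n\to\infty$, where each $\mu$ satisfies the hypotheses of Theorem~\ref{thm:B}.
We pass to subsequences freely, and $\gamma$ denotes a positive constant that may decrease from line to line.

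We may assume that $\lambda_1\geq\lambda'_1$.
Then $\lambda_1\geq\lceil\sqrt n\,\rceil\geq m_1$ and $\lambda'_1\leq(n+1)/2$.
Adding the two inequalities on $\od$ and $\ev$ gives $3(\od+\ev)\leq(1-\varepsilon/2)n+r$.
Hence
\begin{equation}\label{eq:four}
\sum_{k\geq4}km_k\geq\varepsilon n/2-o(n).
\end{equation}

\subsection{Three Boundary Cases}

\emph{Case 1: $\lambda_1\geq(1-\varepsilon/100)n$.}
Put $j=n-\lambda_1$.
The case $j=0$ is trivial, and $j=1$ is covered by Lemma~\ref{lem:reduction}.
Let $j\geq2$.
By \eqref{eq:four} and $r=o(n)$, we can write $j=\sum_{k\geq4}j_k$, with $j_k\neq1$ and $0\leq j_k\leq km_k/40$.
Put $j_k=0$ for $k\leq3$.
Choose $\tau^k\vdash j_k$ with $(\lambda_2,\lambda_3,\dots)\in\prod_ks_{\tau^k}$, and let $\rho^k=(km_k-j_k)\cup\tau^k$.
Then $\lambda\in\prod_ks_{\rho^k}$ by (R1).
So $\lambda\in F_\mu$ by Lemma~\ref{lem:uniform}.

\smallskip
\emph{Case 2: $2\od+4\ev=n+o(n)$ and $\lambda'_1=n/2+o(n)$.}
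Here $\lambda$ has $o(n)$ cells outside its first row and column.
By (G3),
\begin{equation}\label{eq:leg}
\lambda'_1-1\leq\lfloor(n-1)/2\rfloor\leq\Lambda(\mu).
\end{equation}

Suppose first that $m_2\geq\gamma n$.
Let $\nu$ be $\mu$ without its $2$-cycles, so that $\Lambda(\nu)=\Lambda(\mu)-1$.
Define $\sigma\vdash2m_2$ by $\sigma_i=2\lfloor\lambda_i/2\rfloor$ for $i\geq2$.
Then $\sigma_1\geq\lambda_2$ and $\sigma\in h_{m_2}[h_2]$.
Let $l$ be the number of odd rows of $\lambda$ below the first.
By \eqref{eq:leg}, $l\leq\Lambda(\nu)+1\leq|\nu|$.
So $\lambda_1-\sigma_1=|\nu|-l\geq0$, and $s_{\lambda/\sigma}\geq h_{|\nu|-l}\,e_l$.
This product contains the hooks of size $|\nu|$ with legs $l$ and $l-1$, whenever they exist.
One of them occurs in $F_\nu$ by Lemma~\ref{lem:hooks}.
Thus $\lambda\in F_\mu$.

Suppose next that $m_2=o(n)$.
Since
\[ n-2\od-4\ev\geq-m_1-2m_2+m_3+\tfrac13\sum_{k\geq5}km_k, \]
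we have $4m_4=n-o(n)$.
Also $r\geq2$ by (G1).
By Lemmas~\ref{lem:hooks} and~\ref{lem:rectangles}, the series $h[f_4]$ contains $(a,1^a)$ for even $a$, $(a,1^{a-2})$ for odd $a\geq5$, and $(3,3,1^6)$.
Each of these shapes has at least $2b$ rows if its size is $4b$.
Remove such sets of rows from $\lambda$, below the first row, until only rows of length $1$ and at most one row of length $3$ are left there.
This uses $o(n)$ cells.
Let $\nu$ be $\mu$ without the $4$-cycles used, and let the remaining shape $\rho$ have $l+1$ rows.
By (R3) it suffices to show that $\rho\in F_\nu$.

Deleting a $4$-cycle lowers $\Lambda$ by $2$, so $l\leq\Lambda(\nu)$.
If $\rho$ is a hook, Lemma~\ref{lem:hooks} applies.
Otherwise $\rho=(\lambda_1,3,1^{l-1})$.
Then the first inequality of \eqref{eq:leg} is strict, so $l-1\leq\Lambda(\nu)-2$.
By Lemma~\ref{lem:hooks}, the hook $(\lambda_1-1,1^{l-1})$ is obtained with one $4$-cycle fewer, using only hook constituents of the $f_k$.
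Its product with $s_{(2,2)}$ contains $\rho$.
So $\rho\in F_\nu$ by (R4).

\smallskip
Having excluded Case~2, we may assume from now on that
\begin{equation}\label{eq:slack}
2\od+4\ev+\lambda'_1\leq(\tfrac32-\gamma)n.
\end{equation}

\emph{Case 3: $4m_4=n-o(n)$ and $\lambda_1\geq\gamma n$.}
Put $j=n-4m_4$, which is positive by (G1).
We have $F_\mu\geq h_j\,h_{m_4}[f_4]$.
By \eqref{eq:slack}, $\lambda$ has at most $(\frac12-\gamma)n$ rows.
Lemma~\ref{lem:strip} and Theorem~\ref{thm:even} give $\lambda\in F_\mu$, unless $j=2$ and $\lambda=(n/2,n/2)$.
In that event $\lambda'$ is the union of $(2)$ and $m_4$ copies of $(2,2)$, so $\lambda'\in F_\mu$.

\subsection{Long Cycles}
The next lemma lets us replace long cycles by cycles of bounded length.

\begin{lemma}\label{lem:long}
For large $k$ there is an integer $b_k=O(\sqrt k)$ with
\[ f_k\geq(h_2e_2)^{b_k}\,h_1^{\,k-4b_k}. \]
\end{lemma}
\begin{proof}
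We choose disjoint red and blue pairs in $\mathbb Z/k$ so that every non-zero translation carries some pair to a pair of the other colour.
Let $v=\lceil\sqrt k\,\rceil$.
Take the red pairs $\{3i,3i+1\}$ for $0\leq i<v$.
Take the blue pairs $\{3vj+z,3vj+z+1\}$ for $z\in\{0,4,8\}$ and $1\leq j\leq k/(6v)+1$.
These deal with the translations by $\pm i$ for $9\leq i\leq k/2$, and leave an arc of length $k/2-O(\sqrt k)$ unused.
In that arc, for each $1\leq i\leq8$, place a red pair $\{a,a+9\}$ and a blue pair $\{a+i,a+i+9\}$.
Add further pairs so that each colour has the same number $b_k=O(\sqrt k)$.

The corresponding transpositions generate an abelian group.
Let $\pi$ be the idempotent of its character that is $1$ on the red transpositions and $-1$ on the blue ones.
By construction, $\pi g\pi=0$ for all $g\neq1$ in $C_k$.
So $\pi\bigl(\sum_{g\in C_k}g\bigr)\pi=\pi$.
In every representation $V$ of $S_k$, averaging over $C_k$ is therefore injective on $\pi V$.
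The lemma follows by Frobenius reciprocity.
\end{proof}

Fix $L$, large in terms of $\varepsilon$ and the constant in \eqref{eq:slack}.
For each $k>L$, write $k-4b_k$ as a sum of integers in $[L/2,L]$.
Replace every $k$-cycle of $\mu$ by cycles of these lengths.
Call the resulting cycle type $\mu^*$, with multiplicities $m_j^*$.
Since $h_1^j\geq f_j$, Lemma~\ref{lem:long} and (R4) give
\begin{equation}\label{eq:factor}
F_\mu\geq h_M[h_2]\,h_M[e_2]\,F_{\mu^*},\qquad M=\sum_{k>L}b_km_k=O(n/\sqrt L).
\end{equation}
We have introduced at most $2n/L$ cycles, and we may assume that $4M\leq\varepsilon n/200$.

Having excluded Case~1, we know that $\lambda$ has at least $\varepsilon n/100$ cells outside its first row, and as many outside its first column.
So we can remove a horizontal strip of size $m_1$, then skew by a partition of $2M$ with even rows, and then skew by one with even columns, choosing a constituent at each stage.
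Multiplication is commutative, so there is a partition $\xi\subset\lambda$ with
\[ \lambda\in h_M[h_2]\,h_M[e_2]\,s_\xi\qquad\text{and}\qquad\xi_1\geq m_1. \]
The product $h_M[h_2]h_M[e_2]$ is fixed by $\omega$.
By \eqref{eq:factor}, it remains to show that $\xi\in F_{\mu^*}$ or $\xi'\in F_{\mu^*}$.

\subsection{The General Case}
From here on, $\od$ and $\ev$ count the cycles of $\mu^*$ of length at least $2$.

\emph{Step 1: a frame.}
Let $\xi^\circ$ be obtained from $\xi$ by removing the lowest cell of each of its last $m_1$ columns.
If $\xi'_1<m_1$, take the frame $(\xi^\circ,\varnothing)$ of $\xi^\circ$.
Then $Y=0$, and \eqref{eq:C1} and \eqref{eq:C2} hold with margin $\gamma n$.

Otherwise $(\xi')^\circ$ is defined as well.
Since $\sum_q\xi'_{q+1}\leq n$, there is a $q\in[n^{0.45},n^{0.55}]$ for which $p=\xi'_{q+1}$ satisfies $pq=O(n/\log n)$.
Note that $p\leq n^{0.55}$.
Let $\alpha^0$ consist of the columns of $\xi^\circ$ beyond column $q+4$.
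Let $\beta^0$ consist of the columns of $(\xi')^\circ$ beyond column $p+4$.
Then $(\alpha^0,\beta^0)$ is a frame of $\xi^\circ$, the pair $(\beta^0,\alpha^0)$ is a frame of $(\xi')^\circ$, and $N=|\xi|-o(n)$.

The three hypotheses of Lemma~\ref{lem:orientation} hold with $\gamma n$ to spare, because $L$ is large.
The first comes from the hypothesis of Theorem~\ref{thm:B}.
The second comes from twice that hypothesis added to (G3).
The third comes from \eqref{eq:slack}, since $Y_1\leq\lambda'_1$.
Apply the lemma with $\od$ and $\ev$ both increased by a small multiple of $n$.
After replacing $\xi$ by $\xi'$ if necessary, we find that \eqref{eq:C1} and \eqref{eq:C2} hold for our frame of $\xi^\circ$ with margin $\gamma n$.

In either case $X\geq\gamma n/3$, by \eqref{eq:C1} with $s$ large.
It suffices to prove that
\begin{equation}\label{eq:goal}
\xi^\circ\in\prod_{j=2}^Lh_{m_j^*}[f_j].
\end{equation}

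\emph{Step 2: a reserve.}
We may assume that each $m_j^*/n$ converges.
Call $j$ \emph{abundant} if the limit is positive.
By \eqref{eq:four} some length $k\geq4$ is abundant.
Fix one, with $k\geq5$ if possible.

We may also assume that one of the following holds.
\begin{enumerate}[(I)]
\item $X_t\geq\gamma n$ for some fixed $t$.
\item $X_{\leq T_n}=o(n)$ for some $T_n\to\infty$.
\end{enumerate}
Choose a small $\delta>0$, and then a much smaller $\eta>0$.

If $\beta^0$ is empty, let $R_0$ consist of two $x$-lines of length at least $2$.
They exist because $N\geq(1-\varepsilon/200-o(1))n$ and Case~1 is excluded.
Otherwise let $R_0$ be empty.
In case (II), drop the $x$-lines of length at most $T_n$ from the frame.
Let $R$ consist of further $x$-lines, of length $t$ in case (I), with $\delta n\leq|R|\leq\delta n+n^{0.55}$.
Delete the columns of $R$ and $R_0$ from $\xi^\circ$ and from the frame.

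Lower $m_k^*$ to the largest integer $\bar m$ for which the size hypothesis of Theorem~\ref{thm:packing} holds for the reduced frame.
Then
\begin{equation}\label{eq:reserve}
k(m_k^*-\bar m)=(\delta+\eta+o(1))n.
\end{equation}
The margins have changed by $O(\delta n)$, so Theorem~\ref{thm:packing} applies.
Either part of it gives
\[ \xi^\circ=Z+R+R_0+\lambda^1,\qquad\kappa\subset\lambda^1, \]
where $Z$ is empty if we use the first part.
Choose $\tau_0\in s_{\lambda^1/\kappa}$, and put $\tau=R_0+\tau_0$ and $\rho=R+\tau$.
By (R1) and \eqref{eq:reserve},
\begin{equation}\label{eq:rest}
R+R_0+\lambda^1\in s_\kappa s_\rho,\qquad|\tau|\leq3\eta n.
\end{equation}
The shape $\rho$ has at least two cells below its first row.
If $\beta^0$ is empty, this is due to $R_0$.
Otherwise $\ell(\kappa)\leq\ell(\alpha^0)+\beta^0_1\leq\ell(\xi^\circ)-3$, so $\tau_0$ has at least three rows.

\emph{Step 3: absorbing $\rho$ when $k$ is odd.}
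Use the second part of Theorem~\ref{thm:packing} for the length $k$.
Then $|\rho|=k(m_k^*-z-m)$.
In case (I), Lemma~\ref{lem:heightt} applies to $\rho$ because $\eta$ is small.
In case (II), Theorem~\ref{thm:odd} applies to $\rho$, and $\kappa$ uses $e_k$ in place of $g_k$.
So $\kappa$ and $\rho$ use the two bracketed summands of \eqref{eq:split1} in case (I), and of \eqref{eq:split2} in case (II).
By (R4) and \eqref{eq:rest},
\[ R+R_0+\lambda^1\in h_{m_k^*-z}[f_k]\prod_{j\neq1,k}h_{m_j^*}[f_j]. \]
Adding $Z$ by (R3) gives \eqref{eq:goal}.

\emph{Step 4: absorbing $\rho$ when $k$ is even.}
If $k=4$ and $3$ is abundant, withhold one $3$-cycle and use the second part of Theorem~\ref{thm:packing} for the length $3$.
Let $a$ be the number of $3$-cycles left unused, so that $1\leq a\leq C+1$.
In all other cases use the first part, and put $a=0$.

Write $\kappa\in s_{\kappa^1}s_{\kappa^2}$, where $\kappa^1\in h_{\bar m}[f_k]$ and $\kappa^2$ comes from the other lengths.
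By \eqref{eq:rest} there is a $\sigma\in s_{\kappa^1}s_\rho$ with $R+R_0+\lambda^1\in s_{\kappa^2}s_\sigma$.
To obtain \eqref{eq:goal} it suffices to show that
\begin{equation}\label{eq:last}
\sigma\in h_{3a}\,h_{m_k^*}[f_k].
\end{equation}
Indeed, $h_{3a}\leq h_a[h_3]$, and when $a>0$ the shape $\kappa^2$ uses only the summand $e_3$ of $f_3=h_3+e_3$.
We can then add $Z$ as before.

By (R2), the first part of Theorem~\ref{thm:even}, and \eqref{eq:reserve},
\[ \sigma'_1-\sigma'_2\leq(k-2)\bar m+\ell(\rho)\leq(k-2)m_k^*-\delta n/4. \]
Also $\sigma\supset\rho\supset R$, so $\sigma_1\geq\delta n^{0.45}$.
The second part of Theorem~\ref{thm:even} therefore gives \eqref{eq:last}, provided that we avoid the exceptional shapes.
\begin{enumerate}[1.]
\item If $k\geq6$, then $\sigma$ is not exceptional, since $\rho$ has two cells below its first row.
\item If $k=4$ and $a\geq1$, remove a horizontal strip of size $3a$ by Lemma~\ref{lem:strip}.
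\item Suppose that $k=4$ and $a=0$.
Then only the lengths $2$ and $4$ can be abundant in $\mu^*$.
So $2m_2+4m_4=n-o(n)$ in $\mu$, and (G3) forces $4m_4=n-o(n)$.
Having excluded Case~3, we may assume that $\lambda_1=o(n)$.
Then $R$, and hence $\sigma$, has more than two rows, so $\sigma$ is not exceptional.
\end{enumerate}
Thus \eqref{eq:goal} holds in every case.
This contradiction proves Theorem~\ref{thm:B}.\qed

\section{Counting Global Classes}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The conditions are necessary by Theorem~\ref{thm:A}.
For the first part, assume (G1)--(G3).
Counting points gives $5\od+2\ev\leq n+2m_3+5m_1$.
Hence
\[ 4\od+2\ev=\tfrac34(5\od+2\ev)+\tfrac18(2\od+4\ev)\leq\tfrac78n+\tfrac32m_3+o(n)\leq(1-\varepsilon)n, \]
and Theorem~\ref{thm:B} applies.

In the second part, both $4\od+2\ev$ and $2\od+4\ev$ are at most $(1-4\varepsilon)n$.
So (G3) holds and Theorem~\ref{thm:B} applies.
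For sharpness, let $\varepsilon$ be small.
Take $\lceil(\frac14+\varepsilon)n\rceil$ cycles of length $3$, and one or two long cycles so that the permutation is even.
This satisfies (G1) and (G2), but its class is not global by Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Let $p(n)$ count the partitions of $n$, and let $p^+(n)$ count the cycle types of even permutations.
By the Hardy--Ramanujan formula, $p(n)\sim e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$.
The number of partitions into distinct odd parts is $2p^+(n)-p(n)$, and it is $o(p(n))$.
So $p^+(n)\sim p(n)/2$, and the split classes may be ignored.
We may also ignore the at most $n$ rectangular types, and the at most $n\,p(\lfloor4n/5\rfloor)$ types with more than $n/5$ parts.

By Corollary~\ref{cor:C}, any other class fails to be global exactly when $m_1\geq j$, where $j=\lceil\sqrt n\,\rceil+1$.
There are $p^+(n-j)$ even cycle types with $m_1\geq j$, and $p^+(n-j)/p^+(n)\to e^{-\pi/\sqrt6}$.
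\end{proof}

\begin{thebibliography}{99}

\bibitem{ART} R.~M. Adin, Y.~Roichman and N.~Tsilevich, \emph{Asymptotics of higher Lie characters}, arXiv:2509.12904.

\bibitem{APV} Amrutha~P, A.~Prasad and Velmurugan~S, \emph{Cyclic characters of alternating groups}, arXiv:2403.05109.

\bibitem{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem{BHKS} T.~Breuer, L.~H\'ethelyi, B.~K\"ulshammer and M.~Sz\H{o}ke, \emph{On the total character of a finite group}, arXiv:2607.02048.

\bibitem{BIP} P.~B\"urgisser, C.~Ikenmeyer and G.~Panova, \emph{No occurrence obstructions in geometric complexity theory}, J. Amer. Math. Soc. \textbf{32} (2019), 163--193.

\bibitem{CKM} R.~Chiriv\`\i, S.~Kumar and A.~Maffei, \emph{Components of $V(\rho)\otimes V(\rho)$}, Transform. Groups \textbf{22} (2017), 645--650.

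\bibitem{Ful} W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000), 209--249.

\bibitem{HZ} G.~Heide and A.~E. Zalesski, \emph{Passman's problem on adjoint representations}, in: Groups, Rings and Algebras, Contemp. Math. \textbf{420}, Amer. Math. Soc., 2006, 163--176.

\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, in: Algebraic Geometry, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem{KR} C.~Klivans and V.~Reiner, \emph{Shifted set families, degree sequences, and plethysm}, Electron. J. Combin. \textbf{15} (2008), R14.

\bibitem{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n(\C)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem{LS} S.~Luo and M.~Sellke, \emph{The Saxl conjecture for fourth powers via the semigroup property}, J. Algebraic Combin. \textbf{45} (2017), 33--80.

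\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{PVS} A.~Prasad, Velmurugan~S and A.~Staroletov, \emph{Minimal polynomials in spin representations of symmetric and alternating groups}, arXiv:2512.24158.

\bibitem{Sta} A.~Staroletov, \emph{On eigenvalues of permutations in irreducible representations of symmetric and alternating groups}, arXiv:2501.17571.

\bibitem{Sun} S.~Sundaram, \emph{On conjugacy classes of $S_n$ containing all irreducibles}, Israel J. Math. \textbf{225} (2018), 321--342.

\bibitem{Swa} J.~P. Swanson, \emph{On the existence of tableaux with given modular major index}, Algebr. Comb. \textbf{1} (2018), 3--21.

\bibitem{Vel} Velmurugan~S, \emph{On minimal polynomials of elements in symmetric and alternating groups}, arXiv:2412.20894.

\end{thebibliography}
\end{document}
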